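\documentclass[a4paper,reqno,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsfonts,geometry,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dv}{\operatorname{div}}

\title{The Brezis-Nirenberg threshold for the $p$-Laplacian in low dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the quasi-linear Brezis-Nirenberg problem in the whole low-dimensional range $p<N<p^2$. The regular part of the Green function is H\"older continuous at the pole, and its sign characterizes the existence of minimizers exactly when there is no minimizer at the threshold parameter. This last property is true on balls, but it fails on some smooth domains whenever $N<p^2-p+1$. In particular, Druet's theorem for $p=2$, $N=3$ does not extend to any $p\in(2,3)$.
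\end{abstract}

\maketitle

\section{Introduction}
Let $\Omega\subset\R^N$ be a bounded Lipschitz domain and $1<p<N$. We are concerned with the problem
\begin{equation}\label{BN}
\begin{cases}
-\Delta_p u=\lambda u^{p-1}+u^{p^*-1}\quad&\text{in }\Omega\\
u>0&\text{in }\Omega\\
u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $p^*=\frac{Np}{N-p}$ and $\lambda$ lies below the first Dirichlet eigenvalue $\lambda_1$ of $-\Delta_p$. Up to a multiplicative constant, nonnegative minimizers for
$$S_\lambda=\inf_{u\in W^{1,p}_0(\Omega)\setminus\{0\}}Q_\lambda(u),\qquad Q_\lambda(u)=\frac{\int_\Omega|\nabla u|^p-\lambda\int_\Omega|u|^p}{\|u\|_{p^*}^p},$$
solve \eqref{BN}. The value $S_0$ is the best Sobolev constant and is not attained, whereas $S_\lambda$ is attained as soon as $S_\lambda<S_0$, see \cite{BN,GV}. The map $\lambda\mapsto S_\lambda$ is continuous, non-increasing and vanishes at $\lambda_1$. Hence
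$$\lambda_*=\inf\{\lambda>0:\ S_\lambda<S_0\}$$
belongs to $[0,\lambda_1)$, $S_\lambda=S_0$ on $[0,\lambda_*]$, and there is no minimizer for $0\le\lambda<\lambda_*$. One has $\lambda_*=0$ if $N\ge p^2$ \cite{BN,GV}, and $\lambda_*>0$ if $N<p^2$ \cite{BN,Egn,EPT}.

\medskip\noindent In the latter case one would like to read $\lambda_*$ off the Green function $G_\lambda(\cdot,x)$, the positive solution of
\begin{equation}\label{Green}
-\Delta_pG-\lambda G^{p-1}=\delta_x\ \text{ in }\Omega,\qquad G=0\ \text{ on }\partial\Omega .
\end{equation}
Its regular part is $H_\lambda(y,x)=G_\lambda(y,x)-\Gamma(|y-x|)$, where
$$\Gamma(r)=C_0r^{-\frac{N-p}{p-1}},\qquad C_0=\frac{p-1}{N-p}(N\omega_N)^{-\frac1{p-1}},$$
and $\omega_N$ is the volume of the unit ball. For $0<\lambda<\lambda_1$ consider the properties
\begin{itemize}
\item[(i)] $H_\lambda(x,x)>0$ for some $x\in\Omega$;
\item[(ii)] $S_\lambda<S_0$;
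\item[(iii)] $S_\lambda$ is attained.
\end{itemize}
When $p=2$ and $N=3$, Druet \cite{Dru} proved that they are equivalent, as conjectured by Brezis; see also \cite{Esp}. A key step in his proof is that
\begin{equation}\label{NA}
S_{\lambda_*}\text{ is not attained.}
\end{equation}
For $2\le p<N<2p$, Angeloni and Esposito \cite{AE2} showed that (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii), and obtained (iii) $\Rightarrow$ (i) by taking \eqref{NA} as an assumption. Their restriction $N<2p$ comes from the regularity theory for $H_\lambda$ in \cite{AE1}, and they conjectured that $H_\lambda(\cdot,x)$ is singular at $x$ when $2p\le N<p^2$.

\medskip\noindent We show in Theorem \ref{thG} below that, contrary to this conjecture, $H_\lambda(\cdot,x)$ is H\"older continuous at $x$ for all $1<p<N<p^2$. Property (i) is therefore meaningful in every low dimension, and we have the following result.
\begin{theorem}\label{th1}
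Let $1<p<N<p^2$. Then (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii). If \eqref{NA} holds, then
$$\max_{x\in\Omega}H_{\lambda_*}(x,x)=0.$$
Consequently, (i), (ii) and (iii) are equivalent for all $\lambda\in(0,\lambda_1)$ if and only if \eqref{NA} holds.
\end{theorem}
The remaining question is whether \eqref{NA} is true. It turns out that the answer depends on the domain.
\begin{theorem}\label{th2}
Let $1<p<N<p^2$ and $\Omega=B_R(0)$. For $0<\lambda<\lambda_1$, each of (i), (ii), (iii) is equivalent to $H_\lambda(0,0)>0$, and also to the existence of a radial solution of \eqref{BN}. In particular \eqref{NA} holds, and $\lambda_*$ is the unique zero of $\lambda\mapsto H_\lambda(0,0)$.
\end{theorem}
\begin{theorem}\label{th3}
Let $1<p<N<p^2-p+1$. There exist a smooth bounded domain $\Omega\subset\R^N$ and $\lambda\in(\lambda_*,\lambda_1)$ such that
$$H_\lambda(x,x)<0\quad\text{for all }x\in\Omega .$$
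On this domain $S_{\lambda_*}$ is attained, and both (ii) $\Rightarrow$ (i) and (iii) $\Rightarrow$ (i) fail.
\end{theorem}
The domain in Theorem \ref{th3} is a ball with finitely many small balls removed. The theorem applies to every $p\in(2,3)$ when $N=3$, and to every $p\in(\frac{1+\sqrt5}{2},2)$ when $N=2$. It covers all pairs with $2<p<N<2p$ except for $N=4$, $p\le\frac{1+\sqrt{13}}2$ and $N=5$, $p\le\frac{1+\sqrt{17}}2$. Druet's case satisfies $N=p^2-p+1$, so the strict inequality cannot be relaxed to a weak one. For $p\ne2$ and $p^2-p+1\le N<p^2$ we do not decide whether \eqref{NA} holds on every domain. Theorem \ref{th2} extends the value $\lambda_*=\lambda_1/4$ found in \cite{BN} for three-dimensional balls.

\medskip\noindent Let us comment on the proofs. The analysis at the pole adapts the scaling and comparison method of Kichenassamy and V\'eron \cite{KV}. The blow-up sequence is that of \cite{Dru,AE2}, but we need no pointwise estimates for it. We cut it at a fixed level and symmetrize the upper part, in the spirit of the capacity and transplantation methods in \cite{Flu}. The counterexample is first built for an operator with a rapidly oscillating potential. When $p\ne2$, the oscillations leave in the limit a term that is nonlinear in $\nabla v/v$, and we arrange for it to favor one bubble over all the singular profiles. The potential is then reproduced by small holes, as in the work of Cioranescu and Murat \cite{CM}.

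\medskip\noindent Section 2 deals with the Green function. Section 3 contains the implication (i) $\Rightarrow$ (ii) and the case of the ball. The proof of Theorem \ref{th1} is completed in Section 4, and Theorem \ref{th3} is proved in Section 5.

\section{Preliminary facts on the Green function}
From now on $1<p<N<p^2$. We set
$$p'=\frac p{p-1},\qquad\kappa=\frac{N-p}{p-1},\qquad q=\frac N\kappa>p,\qquad\beta=p-\kappa=N-p\kappa=\frac{p^2-N}{p-1}>0,$$
and write $\Gamma_x=\Gamma(|\cdot-x|)$ and $T_tv=\min\{v,t\}$. Recall that $N\omega_Nr^{N-1}|\Gamma'(r)|^{p-1}=1$. The functions
$$U_\mu(y)=(\mu^{p'}+|y|^{p'})^{-\kappa/p'},\qquad\mu>0,$$
are extremals for the Sobolev inequality in $\mathcal D^{1,p}(\R^N)$ \cite{Tal}.

\medskip\noindent Functions on $\Omega$ are extended by zero. Let $\A_x$ be the set of nonnegative functions in $W^{1,p}_{\rm loc}(\R^N\setminus\{x\})$, and let $\A_x(\Omega)$ consist of those vanishing outside $\Omega$. By a Green function with pole $x\in\Omega$ we mean a solution $G\in\A_x(\Omega)$ of
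\begin{equation}\label{hom}
-\Delta_pG=\lambda G^{p-1}\quad\text{in }\Omega\setminus\{x\}
\end{equation}
such that $G/\Gamma_x\to1$ at $x$. We use the following standard facts on solutions $G\in\A_x(\Omega)$ of \eqref{hom}, for $x\in\overline\Omega$. If $r\le\operatorname{diam}\Omega$ and $x\notin\overline B_{2r}(y)$, then
\begin{equation}\label{ell}
\sup_{B_r(y)}G^p+r^{p-N}\int_{B_r(y)}|\nabla G|^p\le Cr^{-N}\int_{B_{2r}(y)}G^p.
\end{equation}
Away from $x$, scale-invariant H\"older estimates hold up to $\partial\Omega$, and $C^{1,\alpha}$ estimates hold in the interior. Finally, $G$ is either positive in $\Omega\setminus\{x\}$ or identically zero. See \cite{DiB,Ser,Tol,Tru}.

\medskip\noindent Given a vector field $V$ and $v\ge0$, set
$$L_V(v)=|\nabla v|^p-\langle V,\nabla v^p\rangle+(p-1)|V|^{p'}v^p .$$
By Young's inequality $L_V(v)\ge0$, with equality exactly where $\nabla v=v|V|^{p'-2}V$. For $\phi>0$ and $V_\phi=\phi^{1-p}|\nabla\phi|^{p-2}\nabla\phi$ one has Picone's identity \cite{AH}
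\begin{equation}\label{Pic}
L_{V_\phi}(v)=|\nabla v|^p-\Big\langle|\nabla\phi|^{p-2}\nabla\phi,\nabla\frac{v^p}{\phi^{p-1}}\Big\rangle .
\end{equation}
We write $V_x=V_{\Gamma_x}$ and
$$D_x(v)=\int_{\R^N}L_{V_x}(v)\in[0,+\infty],\qquad v\in\A_x .$$
Thus $D_x(v)=0$ if and only if $v$ is a multiple of $\Gamma_x$.
\begin{theorem}\label{thG}
Let $0\le\lambda<\lambda_1$ and $x\in\Omega$. There is a unique Green function $G=G_\lambda(\cdot,x)$. It solves \eqref{Green}, and there are $m=:H_\lambda(x,x)\in\R$ and $\alpha\in(0,1)$ such that $H=G-\Gamma_x$ satisfies
\begin{equation}\label{exp}
|H(y)-m|+|y-x||\nabla H(y)|\le C|y-x|^\alpha\quad\text{near }x.
\end{equation}
Moreover,
\begin{equation}\label{mass}
D_x(G)=\lambda\int_\Omega G^p-(p-1)H_\lambda(x,x),
\end{equation}
and the map $\lambda\mapsto H_\lambda(x,x)$ is continuous, strictly increasing and negative at $\lambda=0$.
\end{theorem}
By \eqref{exp} we have $\nabla H\in L^{\frac{N(p-1)}{N-1}}(\Omega)$, which is the condition singling out the Green function in \cite{AE1,AE2}. For $\lambda=0$, estimate \eqref{exp} is contained in \cite{AB,AE1}. The proof of Theorem \ref{thG} rests on two results, in which the pole is allowed to lie on $\partial\Omega$ in view of Section 4.
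\begin{proposition}\label{sing}
Let $0\le\lambda<\lambda_1$ and $x\in\overline\Omega$. If $G\in\A_x(\Omega)$ is a nontrivial solution of \eqref{hom} with $G\le C\Gamma_x$, then $x\in\Omega$ and $G$ is a positive multiple of a Green function satisfying \eqref{exp}.
\end{proposition}
\begin{proof}
Take $x=0$ and let $\gamma=\limsup_{y\to0}G/\Gamma_0$. If $\gamma=0$, then \eqref{ell} and H\"older's inequality give $r^{-1}\int_{B_{2r}\setminus B_r}|\nabla G|^{p-1}\to0$ as $r\to0$. Test \eqref{hom} with $\eta_rT_tG$, where $\eta_r$ is a standard cut-off vanishing on $B_r$ and equal to $1$ outside $B_{2r}$. As $r\to0$ we find that $T_tG\in W_0^{1,p}(\Omega)$ and $\int|\nabla T_tG|^p\le\lambda\int G^p$. Letting $t\to\infty$ contradicts $\lambda<\lambda_1$. Hence $\gamma>0$, and we may assume $\gamma=1$.

\medskip\noindent Choose $y_k\to0$ with $G(y_k)/\Gamma_0(y_k)\to1$. Set $r_k=|y_k|$ and $G^\rho(y)=\rho^\kappa G(\rho y)$. Up to a subsequence, $G^{r_k}$ converges locally uniformly in $\R^N\setminus\{0\}$ to a function $\tilde G\le\Gamma_0$, which is $p$-harmonic where it is positive and touches $\Gamma_0$ on the unit sphere. Since $\nabla\Gamma_0\ne0$, near any contact point $\Gamma_0-\tilde G$ solves a linear uniformly elliptic equation. By the strong maximum principle the contact set is open, and so $\tilde G=\Gamma_0$. If $0\in\partial\Omega$, each $G^{r_k}$ with $k$ large would vanish somewhere on the unit sphere. Therefore $0\in\Omega$.

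\medskip\noindent For $a\in[\frac12,2]$ and small $r$ set
$$w_a(r)=\int_0^r\big[(a^{p-1}+Ks^p)^{\frac1{p-1}}-a\big]|\Gamma'(s)|\,ds .$$
Since $\beta>0$ the integral converges, and $0\le w_a\le Cr^\beta$. The flux of $a\Gamma-w_a$ through $\partial B_r$ is $a^{p-1}+Kr^p$. Hence, for $K$ large,
$$-\Delta_p(a\Gamma-w_a)=\frac{pK}{N\omega_N}r^{p-N}\ge-\Delta_pG\ge0 .$$
Fix a small $\rho$. On $B_\rho\setminus B_{r_k}$, compare $G$ from below with $a\Gamma+{\rm const}$ for $a<1$, and from above with $a\Gamma-w_a+{\rm const}$ for $a>1$. The constants are chosen to match the minimum and the maximum of $G$ on $\partial B_\rho$. Letting $k\to\infty$ and then $a\to1$, we get for $H=G-\Gamma_0$
\begin{equation}\label{maxp}
\min_{\partial B_\rho}H\le H\le\max_{\partial B_\rho}H+C\rho^\beta\quad\text{in }B_\rho\setminus\{0\}.
\end{equation}
In particular $H$ is bounded, and $G^\rho\to\Gamma_0$ in $C^1_{\rm loc}(\R^N\setminus\{0\})$ as $\rho\to0$, with local $C^{1,\alpha}$ bounds. Subtracting the equations for $G^\rho$ and $\Gamma_0$, we see that $H_\rho=H(\rho\,\cdot)=\rho^{-\kappa}(G^\rho-\Gamma_0)$ solves
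$$-\dv(A_\rho\nabla H_\rho)=\lambda\rho^\beta(G^\rho)^{p-1}\quad\text{in }B_1\setminus\overline B_{1/4},$$
where the matrices $A_\rho$ are uniformly elliptic and uniformly H\"older continuous. Let $\omega(\rho)$ be the oscillation of $H$ on $B_\rho\setminus\{0\}$. The Harnack inequality \cite[Chapter 8]{GT}, applied to $H_\rho-\inf_{B_\rho\setminus\{0\}}H$, bounds the oscillation of $H$ on $\partial B_{\rho/2}$ by $\theta\omega(\rho)+C\rho^\beta$ with $\theta<1$. By \eqref{maxp},
$$\omega(\rho/2)\le\theta\omega(\rho)+C\rho^\beta .$$
Thus $\omega(\rho)\le C\rho^\alpha$ for some $0<\alpha<\min\{1,\beta\}$. The gradient bound in \eqref{exp} follows from the Schauder estimates for $H_\rho$.
\end{proof}
\begin{lemma}\label{lim}
Let $x\in\overline\Omega$ and $0\le\lambda_n\to\lambda$. Let $0\le G_n\in W_0^{1,p}(\Omega)$ and $0\le f_n\in L^{(p^*)'}(\Omega)$ satisfy
$$-\Delta_pG_n=\lambda_nG_n^{p-1}+f_n\ \text{ in }\Omega,\qquad\int_\Omega(\lambda_nG_n^{p-1}+f_n)=1 .$$
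Assume that, for every $r>0$ and $n$ large, $f_n=c_nG_n^{p-1}$ in $\Omega\setminus B_r(x)$, with $c_n\to0$ in $L^{N/p}(\Omega\setminus B_r(x))$. Then, up to a subsequence, $G_n\to G$ in $L^p(\Omega)$ and $T_tG_n\rightharpoonup T_tG$ in $W_0^{1,p}(\Omega)$ for all $t>0$. The limit $G\in\A_x(\Omega)$ solves \eqref{hom} and satisfies $G\le C\Gamma_x$.
\end{lemma}
\begin{proof}
Testing with $T_tG_n$ gives $\int|\nabla T_tG_n|^p\le t$, and then $|\{G_n\ge t\}|\le Ct^{-q}$ by the Sobolev inequality. Since $q>p$, the stated convergences follow from Rellich's theorem, and $|\{G>t\}|\le Ct^{-q}$.

Let $\eta$ be a smooth cut-off vanishing near $x$. Test the equation with $\eta^pG_n$ and absorb the term containing $c_n$ by the H\"older and Sobolev inequalities. For $n$ large this gives
\begin{equation}\label{cacc}
\|\nabla(\eta G_n)\|_p\le C_\eta\|G_n\|_p .
\end{equation}
Hence $G\in\A_x(\Omega)$ and $\eta f_n\to0$ in $L^{(p^*)'}(\Omega)$. Testing with $\eta(G_n-G)$ and using the strict monotonicity of $-\Delta_p$, we obtain the strong convergence of the gradients away from $x$. So $G$ solves \eqref{hom}. Finally, \eqref{ell} with $r=|y-x|/4$ and the weak $L^q$ bound give $G(y)\le Cr^{-N/q}=Cr^{-\kappa}$.
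\end{proof}
\begin{proof}[Proof of Theorem \ref{thG}]
Take nonzero functions $0\le f_n\in C_0^\infty(B_{1/n}(x))$ and solve $-\Delta_pG_n=\lambda G_n^{p-1}+f_n$ by minimization in $W_0^{1,p}(\Omega)$. By homogeneity we can normalize as in Lemma \ref{lim}. Testing with a cut-off equal to $1$ near $x$ and using \eqref{cacc}, we get $\int f_n\le C\|G_n\|_p^{p-1}$. Hence $\|G_n\|_p$ stays away from zero, and Proposition \ref{sing} provides a Green function. The same proposition, together with \eqref{ell}, shows that every Green function satisfies \eqref{exp}.

\medskip\noindent By \eqref{exp}, the function $F=-|\nabla G|^{p-2}\partial_rG$ is positive on small spheres centered at $x$, and $\int_{\partial B_r(x)}F\to1$. So $G$ solves \eqref{Green} and
\begin{equation}\label{flux}
\int_{\partial B_r(x)}F=1+\lambda\int_{B_r(x)}G^{p-1}=1+O(r^p).
\end{equation}
Let $\tilde G$ be a Green function with the same pole and with parameter $\tilde\lambda$, and define $\tilde m,\tilde F$ accordingly. Integrate \eqref{Pic} with $v=G$ and $\phi=\tilde G+\epsilon$ over $\Omega\setminus B_r(x)$, and let $\epsilon\to0$. By Fatou's lemma,
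$$\int_{\Omega\setminus B_r(x)}L_{V_{\tilde G}}(G)\le(\lambda-\tilde\lambda)\int_{\Omega\setminus B_r(x)}G^p+\int_{\partial B_r(x)}\Big(FG-\tilde F\frac{G^p}{\tilde G^{p-1}}\Big).$$
On $\partial B_r(x)$ we have $G=\Gamma(r)+m+o(1)$ and $G^p\tilde G^{1-p}=\Gamma(r)+pm-(p-1)\tilde m+o(1)$. Since $r^p\Gamma(r)\to0$, \eqref{flux} yields
\begin{equation}\label{two}
0\le\int_\Omega L_{V_{\tilde G}}(G)\le(\lambda-\tilde\lambda)\int_\Omega G^p+(p-1)(\tilde m-m).
\end{equation}
The same computation with $\phi=\Gamma_x$ requires no $\epsilon$ and gives the equality \eqref{mass}. As $G$ is not a multiple of $\Gamma_x$, it follows that $H_0(x,x)<0$.

If $\tilde\lambda=\lambda$, exchanging $G$ and $\tilde G$ in \eqref{two} shows that $\tilde m=m$ and $L_{V_{\tilde G}}(G)=0$. Then $G/\tilde G$ is constant, so $G=\tilde G$. If $\tilde\lambda>\lambda$, we obtain in the same way
$$(\tilde\lambda-\lambda)\int_\Omega G^p\le(p-1)(\tilde m-m)\le(\tilde\lambda-\lambda)\int_\Omega\tilde G^p.$$
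Thus $\int G_\lambda^p$ is non-decreasing in $\lambda$, and $H_\lambda(x,x)$ is strictly increasing and locally Lipschitz.
\end{proof}
We record a consequence of \eqref{flux}. If $\psi$ is bounded, Lipschitz and non-decreasing with $\psi(0)=0$, then testing \eqref{hom} with $\psi(G)$ outside $B_r(x)$ and letting $r\to0$ gives
\begin{equation}\label{psi}
\int_\Omega\psi'(G)|\nabla G|^p=\psi(+\infty)+\lambda\int_\Omega G^{p-1}\psi(G).
\end{equation}

\section{Energy expansions and a Pohozaev identity}
The implication (ii) $\Rightarrow$ (iii) is known \cite{GV}. To prove (i) $\Rightarrow$ (ii), let $G=G_\lambda(\cdot,x)$ with $m=H_\lambda(x,x)>0$. Set
$$\Psi(t)=t(1+t^{p'/\kappa})^{-\kappa/p'},\qquad\Psi_k(t)=k\Psi(t/k),\qquad A=\int_0^\infty(\Psi')^p<+\infty .$$
We have $0<\Psi_k'\le1$, and $\Psi_k(t)\uparrow t$ as $k\to\infty$. Moreover $\Psi_k(\Gamma_x)=C_0U_\mu(\cdot-x)$, where $\Gamma(\mu)=k$. Therefore
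$$\int_{\R^N}|\nabla\Psi_k(\Gamma_x)|^p=kA,\qquad I_k:=\int_{\R^N}\Psi_k(\Gamma_x)^{p^*}=\Big(\frac{kA}{S_0}\Big)^{p^*/p}.$$
Apply \eqref{psi} with $\psi(t)=\int_0^t(\Psi_k')^p\le t$. We find that $v_k=\Psi_k(G)\in W_0^{1,p}(\Omega)$ and
\begin{equation}\label{num}
\int_\Omega|\nabla v_k|^p-\lambda\int_\Omega v_k^p\le kA+\lambda\int_\Omega(G^p-v_k^p)=kA+o(1).
\end{equation}
Choose $\delta>0$ so that $G\ge\Gamma_x+\frac m2$ in $B_\delta(x)\subset\Omega$. The annulus $\{k\le\Gamma_x\le2k\}$ has measure $ck^{-q}$, and on it $v_k^{p^*}-\Psi_k(\Gamma_x)^{p^*}\ge ck^{p^*-1}$ for $k$ large. Since $\Gamma_x^{p^*}$ is integrable outside $B_\delta(x)$ and $p^*-q=p^*/p>1$, we deduce that
\begin{equation}\label{den}
\int_\Omega v_k^{p^*}\ge I_k+ck^{p^*/p-1}-C\ge I_k\Big(1+\frac{c'}k\Big)
\end{equation}
with $c'>0$. By \eqref{num} and \eqref{den}, $Q_\lambda(v_k)<S_0$ for $k$ large, which is (ii).

\medskip\noindent On a ball, the converse follows by comparing two Pohozaev identities.
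\begin{proof}[Proof of Theorem \ref{th2}]
If $S_\lambda$ is attained, Schwarz symmetrization gives a radial solution of \eqref{BN}. It is then enough to show that the existence of a radial solution $u$ forces $m=H_\lambda(0,0)>0$. The last assertion will follow from the continuity and monotonicity of $H_\lambda(0,0)$.

We have $u\in C^1(\overline\Omega)$ by \cite{GV}, and $G=G_\lambda(\cdot,0)$ is radial by uniqueness. Integrating the equations, we see that $u'<0$ and $G'<0$ on $(0,R]$. Set $\gamma=u'(R)/G'(R)$. By \eqref{Pic}, for $0<r<R$,
$$0\le\int_{B_R\setminus B_r}L_{V_u}(G)=-\int_{B_R\setminus B_r}u^{p^*-p}G^p+\int_{\partial B_r}G^p\Big(\Big|\frac{G'}G\Big|^{p-1}-\Big|\frac{u'}u\Big|^{p-1}\Big).$$
Hence $u/G$ is strictly increasing, and $u<\gamma G$ in $(0,R)$.

For a decreasing radial solution $w$ of $-\Delta_pw=\lambda w^{p-1}+cw^{p^*-1}$, the function
$$P_w(r)=r^N\Big(\frac{p-1}p|w'|^p+\frac\lambda pw^p+\frac c{p^*}w^{p^*}\Big)-\frac{N-p}pr^{N-1}w|w'|^{p-1}$$
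satisfies $P_w'=\lambda r^{N-1}w^p$. We use it for $u$ with $c=1$ and for $G$ with $c=0$. Clearly $P_u(0)=0$ and $P_u(R)=\gamma^pP_G(R)$. By \eqref{flux} we have $|G'|=|\Gamma'|(1+O(r^p))$, so that
$$P_G(r)=\frac{p-1}pr^{N-1}|G'|^{p-1}\big(r|G'|-\kappa G\big)+O(r^\beta)\to-\frac{N-p}{pN\omega_N}\,m$$
as $r\to0$. Integrating $P_u'-\gamma^pP_G'$ over $(0,R)$, we arrive at
$$\frac{N-p}p\,\gamma^pm=\lambda\int_{B_R}(\gamma^pG^p-u^p)>0 .\qedhere$$
\end{proof}

\section{The blow-up argument}
Assume \eqref{NA} and take $\lambda_n\downarrow\lambda_*$. Since $S_{\lambda_n}<S_0$, there are minimizers $u_n>0$ for $S_{\lambda_n}$ which solve \eqref{BN} with $\lambda=\lambda_n$ and satisfy
$$\int_\Omega u_n^{p^*}=S_{\lambda_n}^{N/p}\to S_0^{N/p}.$$
We pass to subsequences without further mention. The argument is divided into four steps.

\medskip\noindent\emph{Step 1.} There exists $x_0\in\overline\Omega$ such that $u_n\rightharpoonup0$ in $W_0^{1,p}(\Omega)$ and $u_n^{p^*}\rightharpoonup S_0^{N/p}\delta_{x_0}$.

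\medskip\noindent The functions $v_n=u_n/\|u_n\|_{p^*}$ form a bounded minimizing sequence for $S_{\lambda_*}=S_0$. Let $v$ be their weak limit. By the concentration-compactness lemma \cite{Lio},
$$v_n^{p^*}\rightharpoonup v^{p^*}+\sum_j\nu_j\delta_{x_j},\qquad\liminf_{n\to\infty}\int|\nabla v_n|^p\ge\int|\nabla v|^p+S_0\sum_j\nu_j^{p/p^*}.$$
Hence $\|v\|_{p^*}^{p^*}+\sum\nu_j=1\ge\|v\|_{p^*}^p+\sum\nu_j^{p/p^*}$, and only one of these terms is nonzero. If $v\neq0$, then $v$ attains $S_{\lambda_*}$. This is excluded by \eqref{NA}, and Step 1 follows.

\medskip\noindent As a consequence, $M_n=\int_\Omega(\lambda_nu_n^{p-1}+u_n^{p^*-1})\to0$. The functions $G_n=M_n^{-\frac1{p-1}}u_n$ satisfy $\|G_n\|_{p^*}\to\infty$ and the assumptions of Lemma \ref{lim} at $x_0$, with
$$f_n=u_n^{p^*-p}G_n^{p-1}=M_n^{\frac{p^*-p}{p-1}}G_n^{p^*-1}.$$
Let $G$ be their limit.

\medskip\noindent\emph{Step 2.} Fix $t>0$ and define $\rho_n$ by $|B_{\rho_n}|=|\{G_n>t\}|$. Then
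\begin{equation}\label{cap}
\int_\Omega|\nabla T_tG_n|^p\le t^p\,\Gamma(\rho_n)^{1-p}+\lambda_n\int_\Omega G_n^p+o(1).
\end{equation}
Notice that $\rho_n>0$ for $n$ large. Consider the radial function equal to the Schwarz symmetrization of $G_n$ in $B_{\rho_n}$, and to $t\Gamma_0/\Gamma(\rho_n)$ outside. The P\'olya-Szeg\H o and Sobolev inequalities give
$$\int_{\{G_n>t\}}|\nabla G_n|^p+t^p\,\Gamma(\rho_n)^{1-p}\ge S_0\big(\|G_n\|_{p^*}^{p^*}-t^{p^*}|\Omega|\big)^{p/p^*}=S_0\|G_n\|_{p^*}^p-o(1),$$
where we used $\|G_n\|_{p^*}\to\infty$ and $p<p^*$. Since $Q_{\lambda_n}(G_n)<S_0$, this proves \eqref{cap}.

\medskip\noindent\emph{Step 3.} We have $x_0\in\Omega$ and $G=\gamma G_{\lambda_*}(\cdot,x_0)$ for some $\gamma>0$.

\medskip\noindent By Proposition \ref{sing} it suffices to show that $G\ne0$. If $G=0$, then $\rho_n\to0$ and the right-hand side of \eqref{cap} tends to zero. On the other hand, $\int f_n\to1$ and $f_n\to0$ uniformly on $\{G_n\le t\}$. Therefore
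$$\int_\Omega|\nabla T_tG_n|^p\ge t\int_{\{G_n>t\}}f_n\to t,$$
a contradiction.

\medskip\noindent\emph{Step 4.} We have $m:=H_{\lambda_*}(x_0,x_0)\ge0$.

\medskip\noindent Define $\rho(t)$ by $|B_{\rho(t)}|=|\{G\ge t\}|$, so that $\limsup\rho_n\le\rho(t)$. Passing to the limit in \eqref{cap}, we get
$$\int_\Omega|\nabla T_tG|^p\le t^p\,\Gamma(\rho(t))^{1-p}+\lambda_*\int_\Omega G^p\qquad\text{for all }t>0.$$
This family of inequalities is invariant under multiplication of $G$ by a constant, so we may take $\gamma=1$. By \eqref{psi}, the left-hand side equals $t+\lambda_*\int G^p+o(1)$ as $t\to\infty$. By \eqref{exp} we have $\Gamma(\rho(t))=t-m+o(1)$, and then
$$t^p\,\Gamma(\rho(t))^{1-p}=t+(p-1)m+o(1).$$
It follows that $m\ge0$.

\medskip\noindent We can now complete the proof of Theorem \ref{th1}. Since $S_0$ is not attained and $H_0(x,x)<0$, Step 4 rules out $\lambda_*=0$. Since $S_{\lambda_*}=S_0$, Section 3 shows that $H_{\lambda_*}(x,x)\le0$ for all $x$. Under \eqref{NA} the maximum is therefore zero. In that case (iii) forces $\lambda>\lambda_*$, and then $H_\lambda(x_0,x_0)>0$ by monotonicity. If instead \eqref{NA} fails, then at $\lambda=\lambda_*$ property (iii) holds while (ii) does not.

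\section{Minimizers at the threshold}
This section is devoted to Theorem \ref{th3}. The assumption $N<p^2-p+1$ means that
$$\beta>1 .$$
It implies that either $p>2$, or $p<2$ and $N=2$. In view of \eqref{mass}, we look for a domain and a value of $\lambda$ such that $S_\lambda<S_0$, although $D_x(v)>\lambda\int v^p$ for all poles $x$ and all admissible $v\neq0$.

\medskip\noindent It is convenient to let the pole range over the compact set $\widehat\R^N=\R^N\cup\{\infty\}$. For $x\in\R^N$ put
$$\Phi_x(y)=(1+|x|)^\kappa|y-x|^{-\kappa},\qquad\vartheta_x(y)=1+|y-x|^{-1}.$$
Set also $\Phi_\infty=\vartheta_\infty=1$ and $V_\infty=0$, and define $\A_\infty$ and $D_\infty$ accordingly. In all cases $V_x=V_{\Phi_x}$, and $D_x$ vanishes exactly on the multiples of $\Phi_x$. The condition $\beta>1$ enters through the following compactness property.
\begin{lemma}\label{comp}
Let $B$ be a ball and $x_n\to x$ in $\widehat\R^N$. Let $v_n\in\A_{x_n}$ satisfy $D_{x_n}(v_n)+\int_Bv_n^p\le C$. Then $v_n^p\in W^{1,1}(B)$, and the functions $|\nabla v_n^p|+\vartheta_{x_n}v_n^p$ are equi-integrable on $B$. Up to a subsequence, $v_n\to v$ weakly in $W^{1,p}_{\rm loc}(\R^N\setminus\{x\})$, a.e., and in $L^p(B)$. Moreover $D_x(v)\le\liminf D_{x_n}(v_n)$.
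\end{lemma}
\begin{proof}
Drop the index $n$ for a moment, and write $v=\Phi w$, $Z=w\nabla\Phi$, $Y=\Phi\nabla w$. Then
$$L:=L_{V_\Phi}(v)=|Z+Y|^p-|Z|^p-p|Z|^{p-2}\langle Z,Y\rangle .$$
By strict convexity and homogeneity, for every $\eta>0$ there is $c_\eta>0$ such that
\begin{equation}\label{conv}
L\ge c_\eta|Y|^p\quad\text{whenever }|Y|\ge\eta|Z| .
\end{equation}
Let $O$ be a smooth bounded domain which meets $B$ and satisfies $x\notin\overline O$. By \eqref{conv},
$$\|\nabla w_n\|_{L^p(O)}\le C\eta\|w_n\|_{L^p(O)}+C_\eta .$$
Take $\eta$ small and use the Poincar\'e inequality $\|w\|_{L^p(O)}\le C(\|\nabla w\|_{L^p(O)}+\|w\|_{L^p(O\cap B)})$. We obtain a bound for $v_n$ in $W^{1,p}(O)$. By the Sobolev embedding, this gives equi-integrability and convergence away from $x$. The inequality for $D_x$ follows as well, because $L\ge0$ and $V_{x_n}\to V_x$ locally uniformly away from $x$.

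It remains to estimate $v_n$ near $x$ when $x\ne\infty$. Let $r=|y-x_n|$, so that $|Z|=\kappa v/r$. From \eqref{conv} we get, for every $\eta>0$,
\begin{equation}\label{conv2}
v^{p-1}|Y|\le\eta\frac{v^p}r+C_\eta r^{p-1}L .
\end{equation}
Fix $0<\tau<\beta-1$ and set $b=\beta-1-\tau>0$. Let $A_\epsilon=B_1(x_n)\setminus B_\epsilon(x_n)$. In polar coordinates, $v^pr^{-1-\tau}\,dy$ equals $(r^\kappa v)^pr^{b-1}\,dr\,d\theta$. Integrate by parts in $r$ and discard the inner boundary term, which is nonpositive:
$$b\int_{A_\epsilon}\frac{v^p}{r^{1+\tau}}\le\int_{\partial B_1(x_n)}v^p+p\int_{A_\epsilon}\frac{v^{p-1}|Y|}{r^\tau}.$$
The boundary integral is bounded by the first part of the proof. Insert \eqref{conv2} with $\eta$ small, observe that $\tau<p-1$, and let $\epsilon\to0$. Since $|\nabla v^p|\le pv^{p-1}|Y|+p\kappa v^p/r$, we conclude that
$$\int_{B_1(x_n)}\Big(|\nabla v_n^p|+\frac{v_n^p}r\Big)r^{-\tau}\le C .$$
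This gives the equi-integrability near $x$, and shows that $v_n^p$ belongs to $W^{1,1}$ across $x_n$.
\end{proof}
For $V,\sigma\in\R^N$ define
$$g(V,\sigma)=(p-1)\big(|V|^{p'}+|\sigma|^{p'}-|V+\sigma|^{p'}\big).$$
The construction is based on the algebraic identity
\begin{equation}\label{id}
L_V(v)-\langle\sigma,\nabla v^p\rangle+(p-1)|\sigma|^{p'}v^p=L_{V+\sigma}(v)+g(V,\sigma)v^p .
\end{equation}
Notice that
\begin{equation}\label{gb}
|g(V,\sigma)|\le C\big(|\sigma|^{p'-1}|V|+|\sigma||V|^{p'-1}\big),
\end{equation}
and that $|g(V_x,\sigma)|\le C\vartheta_x$ for bounded $\sigma$, since $|V_x|^{p'-1}=\kappa/|y-x|$. Given $\chi\in C_0^\infty(0,\infty)$, $\zeta\in C_0^\infty(0,1)$ and $a_0\in L^\infty(\R^N)$ with compact support, set
$$\bar g(y,V)=\int_0^1g\Big(V,\chi(|y|)\zeta(t)\frac y{|y|}\Big)dt,\qquad\M(\phi)=\int_{\R^N}\big[\bar g(y,V_\phi)+a_0\big]\phi^p .$$
The functional $\M$ will be the first order effect of the oscillating potential. The next lemma is the point where $p\ne2$ is needed.
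\begin{lemma}\label{sep}
One can choose $\chi$, $\zeta$, $a_0$ and a bubble $U=U_\mu$ so that
$$\M(U)<0<\M(\Phi_x)\qquad\text{for all }x\in\widehat\R^N .$$
\end{lemma}
\begin{proof}
Fix a nonzero function $0\le\chi_1\in C_0^\infty(1,2)$. If $a$ is bounded with compact support, the map $x\mapsto\int a\Phi_x^p$ is continuous on $\widehat\R^N$.

\medskip\noindent\emph{The case $p>2$.} Take $\zeta\not\equiv0$ with $\zeta(1-t)=-\zeta(t)$, and $\chi(r)=\chi_1(r/\ell)$ with $0<\ell<1$. Since $p'<2$, the parallelogram law and concavity give
$$\frac{g(V,\sigma)+g(V,-\sigma)}2\ge(p-1)\Big[|V|^{p'}+|\sigma|^{p'}-(|V|^2+|\sigma|^2)^{p'/2}\Big].$$
The right-hand side is non-decreasing in $|V|$, and it is positive unless $V=0$ or $\sigma=0$. Hence $\bar g\ge0$, and for every $R$ there is $c_R>0$, independent of $\ell$, such that
$$\int\bar g(y,V_x)\Phi_x^p\ge c_R\ell^N\qquad\text{for }|x|\le R .$$
Let $U=U_1$. Since $V_U(0)=0$ and $g(0,\sigma)=0$, we have $\int\bar g(y,V_U)U^p=o(\ell^N)$ as $\ell\to0$.

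As $U$ is not constant, there is a bounded function $a_1$ with compact support such that $\int a_1U^p<0<\int a_1$. Choose $R$ so that $\int a_1\Phi_x^p>0$ for $|x|>R$ and for $x=\infty$. Then choose $\delta>0$ with $\delta\max_x|\int a_1\Phi_x^p|<c_R$. The conclusion holds with $a_0=\delta\ell^Na_1$ and $\ell$ small.

\medskip\noindent\emph{The case $p<2$, $N=2$.} Here $p'>2$, $\kappa<p-1<1$ and $p\kappa=\kappa+2-p$. Take a nonzero $\zeta\le0$, and $\chi=M\chi_1$ with $M\ge1$. As $M\to\infty$,
$$M^{1-p'}g(V,M\sigma)\to-p|\sigma|^{p'-2}\langle\sigma,V\rangle$$
locally uniformly in $(V,\sigma)$. By \eqref{gb} we also have $M^{1-p'}|\bar g(y,V_x)|\le C\vartheta_x$, and the functions $\vartheta_x\Phi_x^p$ are equi-integrable on $B_2$. Therefore
\begin{equation}\label{M0}
M^{1-p'}\int\bar g(y,V_\phi)\phi^p\to\M_0(\phi):=-\int\langle E,V_\phi\rangle\phi^p
\end{equation}
for each $\phi=U_\mu$, and uniformly for $\phi\in\{\Phi_x:x\in\widehat\R^2\}$. Here $E(y)=-c\,\chi_1(|y|)^{p'-1}y/|y|$ is a $C^1$ field and $c>0$.

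For $\phi=|\cdot-x|^{-\kappa}$ one computes $V_\phi\phi^p=\kappa^{p-2}\nabla\phi$, whence $\M_0(\phi)=\kappa^{p-2}\int\phi\,\dv E$. Since $p<2$, $p\kappa<2$ and $p+p\kappa-2=\kappa>0$, scaling shows that
$$\int_{\R^2}|y-z|^{-p}|z-x|^{-p\kappa}dz=c_1|y-x|^{-\kappa},\qquad0<c_1<\infty .$$
By Fubini's theorem, the function
$$a_1(z)=-\frac{\kappa^{p-2}}{c_1}\int_{\R^2}\dv E(y)\,|y-z|^{-p}dy$$
then satisfies
\begin{equation}\label{zero}
\M_0(\Phi_x)+\int a_1\Phi_x^p=0\qquad\text{for all }x\in\R^2 .
\end{equation}
It is continuous, and an integration by parts shows that $|a_1(z)|\le C(1+|z|)^{-p-1}$ and
$$a_1(0)=-\frac{p\kappa^{p-2}}{c_1}\int\langle E(y),y\rangle|y|^{-p-2}dy>0 .$$
Treating separately the region $|z-x|\ge(1+|x|)/4$, where $\Phi_x\le4^\kappa$, and its complement, we find that
\begin{equation}\label{tail}
\sup_x\int_{|z|>R}|a_1|\Phi_x^p\le CR^{1-p}\qquad\text{for }R\ge1 .
\end{equation}
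In particular \eqref{zero} extends by continuity to $x=\infty$.

On the support of $E$ we have $U_\mu=\Phi_0+O(\mu^{p'})$ in $C^1$. Subtracting \eqref{zero} at $x=0$ and rescaling, we get
$$\M_0(U_\mu)+\int a_1U_\mu^p=O(\mu^{p'})-\mu^\beta\int a_1(\mu z)\big(\Phi_0^p-U_1^p\big)(z)\,dz .$$
The function $\Phi_0^p-U_1^p$ is positive and integrable, $a_1(0)>0$ and $\beta<p'$. So this quantity is negative for some small $\mu$, and we fix $U=U_\mu$.

Let $a_2=a_11_{B_R}+\delta1_{B_1}$, with $\delta>0$ small and then $R$ large. Since $\inf_x\int_{B_1}\Phi_x^p>0$, \eqref{zero} and \eqref{tail} give
$$\M_0(U)+\int a_2U^p<0<\inf_x\Big[\M_0(\Phi_x)+\int a_2\Phi_x^p\Big].$$
By \eqref{M0}, the conclusion holds with $a_0=M^{p'-1}a_2$ and $M$ large.
\end{proof}
We can now produce a counterexample with a potential in place of the constant $-\lambda$.
\begin{proposition}\label{pot}
There exist a ball $B$ and a function $a\in L^\infty(\R^N)$ vanishing outside $B$ such that
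\begin{itemize}
\item[(a)] $D_x(v)+\int av^p>0$ for all $x\in\R^N$ and all $v\in\A_x$ with $0<\int_Bv^p<\infty$;
\item[(b)] $\int(|\nabla\varphi|^p+a\varphi^p)<S_0\|\varphi\|_{p^*}^p$ for some $0\le\varphi\in C_0^\infty(\R^N)$.
\end{itemize}
\end{proposition}
\begin{proof}
Take $\chi,\zeta,a_0,U$ from Lemma \ref{sep}, and a ball $B$ centered at $0$ containing the supports of $\chi(|\cdot|)$ and $a_0$. For $0<\epsilon<1$, let $\zeta_\epsilon$ be the $1$-periodic function equal to $\zeta(t/\epsilon)$ on $[0,\epsilon]$ and to $0$ on $[\epsilon,1]$. For $j\ge1$ set
$$\sigma_{\epsilon,j}(y)=\chi(|y|)\,\zeta_\epsilon(j|y|)\,\frac y{|y|}.$$
These fields are smooth and uniformly bounded, and they vanish unless $|y|$ lies in a set of measure $O(\epsilon)$. We claim that, for fixed $\epsilon$,
\begin{equation}\label{avg}
\sup\Big\{\Big|\int\big[g(V_x,\sigma_{\epsilon,j})-\epsilon\bar g(y,V_x)\big]v^p\Big|:\ x\in\widehat\R^N,\ D_x(v)\le1,\ \int_Bv^p\le1\Big\}\to0
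\end{equation}
as $j\to\infty$. Indeed, take any admissible sequence $(x_j,v_j)$ and apply Lemma \ref{comp} along a subsequence with $x_j\to x$. The contribution of a small neighborhood of $x$ is uniformly small. In the rest of $B$, we have $V_{x_j}\to V_x$ uniformly and $v_j^p\to v^p$ in $L^1$, while periodic averaging gives $g(V_x,\sigma_{\epsilon,j})\rightharpoonup\epsilon\bar g(y,V_x)$ weakly$^*$ in $L^\infty$. This proves \eqref{avg}.

Choose $j=j(\epsilon)$ so large that the supremum in \eqref{avg} is at most $\epsilon^2$, and also
$$\Big|\int\big[g(V_U,\sigma_{\epsilon,j})-\epsilon\bar g(y,V_U)\big]U^p\Big|\le\epsilon^2 .$$
Write $\sigma_\epsilon=\sigma_{\epsilon,j(\epsilon)}$ and define
$$a_\epsilon=\dv\sigma_\epsilon+(p-1)|\sigma_\epsilon|^{p'}+\epsilon a_0 .$$
We show that $a=a_\epsilon$ satisfies (a) and (b) when $\epsilon$ is small.

\medskip\noindent Suppose that (a) fails along a sequence $\epsilon_n\to0$. Then there are $x_n\to x\in\widehat\R^N$ and $v_n\in\A_{x_n}$ with
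$$\int_Bv_n^p=1,\qquad D_{x_n}(v_n)+\int a_{\epsilon_n}v_n^p\le0 .$$
In particular $d_n=D_{x_n}(v_n)$ is finite. Integrating by parts, and applying Lemma \ref{comp} to $(1+d_n)^{-1/p}v_n$, we get
$$d_n\le C\int_{\{\sigma_{\epsilon_n}\ne0\}}|\nabla v_n^p|+C\epsilon_n=o(1+d_n).$$
Hence $d_n\to0$. By Lemma \ref{comp} again, $v_n\to\gamma\Phi_x$ along a subsequence, with $\gamma>0$. Now use \eqref{id}, the inequality $L_{V+\sigma}\ge0$, the choice of $j(\epsilon)$ and Vitali's theorem:
$$0\ge\int\big[g(V_{x_n},\sigma_{\epsilon_n})+\epsilon_na_0\big]v_n^p=\epsilon_n\big(\gamma^p\M(\Phi_x)+o(1)\big).$$
This contradicts Lemma \ref{sep}, and (a) is proved.

\medskip\noindent As for (b), the field $V_U+\sigma_\epsilon$ is radial. So there is a radial function $v=Ue^{\psi}$, with $\psi=0$ outside $B$, such that
$$\frac{\nabla v}v=|V_U+\sigma_\epsilon|^{p'-2}(V_U+\sigma_\epsilon).$$
Thus $L_{V_U+\sigma_\epsilon}(v)=0$. The derivative $\psi'$ is uniformly bounded and vanishes where $\sigma_\epsilon=0$, so that $\|\psi\|_\infty=O(\epsilon)$. Since $-\Delta_pU=S_0\|U\|_{p^*}^{p-p^*}U^{p^*-1}$, \eqref{Pic} and H\"older's inequality give
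$$\int|\nabla v|^p-S_0\|v\|_{p^*}^p\le\int L_{V_U}(v).$$
Adding $\int a_\epsilon v^p$ to both sides and using \eqref{id}, we obtain
$$\int(|\nabla v|^p+a_\epsilon v^p)-S_0\|v\|_{p^*}^p\le\int\big[g(V_U,\sigma_\epsilon)+\epsilon a_0\big]v^p=\epsilon\M(U)+O(\epsilon^2),$$
which is negative for small $\epsilon$. Property (b) follows by density in $\mathcal D^{1,p}(\R^N)$.
\end{proof}
\begin{proof}[Proof of Theorem \ref{th3}]
Let $a,B,\varphi$ be as in Proposition \ref{pot}. Fix a ball $B_R=B_R(0)$ containing $\overline B$ and the support of $\varphi$. Fix $\lambda>\|a\|_\infty$ and set $b=a+\lambda$.

For small $h>0$ consider the cubes $K_z=z+(-\frac h2,\frac h2)^N$, with $z\in h\mathbb Z^N$ and $\overline K_z\subset B_R$. Define the radii $\rho_z$ and the domain $\Omega_h$ by
$$\Gamma(\rho_z)^{1-p}=\int_{K_z}b,\qquad\Omega_h=B_R\setminus\bigcup_z\overline B_{\rho_z}(z).$$
The radii are comparable to $h^{\frac N{N-p}}$, so $\Omega_h$ is a smooth domain. Let $r_h=h^\theta$ with $1<\theta<\frac N{N-1}$. Then $\rho_z\ll r_h\ll h$, the union $P_h$ of the balls $B_{r_h}(z)$ has measure $o(1)$, and
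$$c_z:=\big(\Gamma(\rho_z)-\Gamma(r_h)\big)^{1-p}=(1+o(1))\int_{K_z}b$$
uniformly in $z$.

\medskip\noindent\emph{Step 1.} For $h$ small, $S_\lambda<S_0$ on $\Omega_h$.

\medskip\noindent Let $\pi_h$ be equal to $0$ in the holes, to $1$ outside $P_h$, and to
$$\frac{\Gamma(\rho_z)-\Gamma_z}{\Gamma(\rho_z)-\Gamma(r_h)}\quad\text{in }B_{r_h}(z)\setminus B_{\rho_z}(z).$$
Then $\varphi\pi_h\in W_0^{1,p}(\Omega_h)$ and $\int_{K_z}|\nabla\pi_h|^p=c_z$. Since $|P_h|\to0$ and $\varphi$ is smooth,
$$\int|\nabla(\varphi\pi_h)|^p\to\int(|\nabla\varphi|^p+b\varphi^p),\qquad\varphi\pi_h\to\varphi\ \text{ in }L^{p^*}.$$
By (b) we get $Q_\lambda(\varphi\pi_h)<S_0$ for $h$ small.

\medskip\noindent\emph{Step 2.} For $h$ small,
\begin{equation}\label{final}
D_x(v)>\lambda\int v^p\qquad\text{for all }x\in B_R\text{ and }v\in\A_x(\Omega_h)\text{ with }0<\|v\|_p<\infty .
\end{equation}
Otherwise, along a sequence $h\to0$, there are $x_h\to x$ and $v_h\in\A_{x_h}(\Omega_h)$ with $\|v_h\|_p=1$ and $D_{x_h}(v_h)\le\lambda$. By Lemma \ref{comp} on $B_R$, we may assume that $v_h\to v$, with $\|v\|_p=1$ and $v=0$ outside $B_R$. The same lemma shows that $\int|\nabla v_h^p|\le C$.

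Fix $\delta>0$ and let $O=B_R\setminus\overline B_\delta(x)$. Since $|P_h|\to0$, we have $1_{O\setminus P_h}\nabla v_h\rightharpoonup\nabla v$ in $L^p(O)$, and so
\begin{equation}\label{out}
\liminf_{h\to0}\int_{O\setminus P_h}|\nabla v_h|^p\ge\int_O|\nabla v|^p .
\end{equation}
Let $K_z\subset O$. As $v_h$ vanishes on $B_{\rho_z}(z)$, H\"older's inequality along the rays from $z$ gives
$$\int_{B_{r_h}(z)}|\nabla v_h|^p\ge c_z\fint_{\partial B_{r_h}(z)}v_h^p\ge c_z\Big(\fint_{K_z}v_h^p-Cr_h^{1-N}\int_{K_z}|\nabla v_h^p|\Big).$$
For the second inequality, integrate along rays from radius $r_h$ to radius $h/2$, and then use the trace and Poincar\'e inequalities in $W^{1,1}(K_z)$. We now sum over these cubes. The errors add up to $O(h^Nr_h^{1-N})=o(1)$. The averages of $b$ over the cubes converge boundedly a.e. to $b$, and $v_h^p\to v^p$ in $L^1$. Therefore
\begin{equation}\label{in}
\liminf_{h\to0}\int_{O\cap P_h}|\nabla v_h|^p\ge\int_Obv^p .
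\end{equation}
The integrals over $O$ of the other two terms in $L_{V_{x_h}}(v_h)$ converge. Hence \eqref{out} and \eqref{in} yield
$$\int_O\big[L_{V_x}(v)+bv^p\big]\le\lambda=\lambda\int v^p .$$
Letting $\delta\to0$, we find $D_x(v)+\int av^p\le0$. By (a), $v$ vanishes on $B$. Then $D_x(v)=0$, so $v$ is a multiple of $\Gamma_x$ vanishing on $B$. This contradicts $\|v\|_p=1$, and \eqref{final} follows.

\medskip\noindent\emph{Step 3.} Conclusion.

\medskip\noindent Let $\Omega=\Omega_h$ with $h$ small, and let $\phi_1>0$ be its first eigenfunction. The origin lies in a hole, so \eqref{Pic} gives $D_0(\phi_1)=\int|\nabla\phi_1|^p$. Then \eqref{final} shows that $\lambda<\lambda_1$, while Step 1 shows that $\lambda>\lambda_*$. Applying \eqref{final} to $G_\lambda(\cdot,x)$ and recalling \eqref{mass}, we get $H_\lambda(x,x)<0$ for all $x\in\Omega$. Thus (ii) and (iii) hold at $\lambda$, and (i) does not. By Theorem \ref{th1}, $S_{\lambda_*}$ is attained.
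\end{proof}

\end{document}
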